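\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Classification of exact soliton solutions of the one-dimensional complex Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Combining Painlev\'e analysis with a rescaling argument, we determine all stationary solutions of the generalized complex cubic and quintic Swift-Hohenberg equations whose intensity is meromorphic and regular on the real line. The only restriction is that the ratio of the highest nonlinear coefficient to the fourth-order coefficient avoids finitely many explicit lines in the complex plane. Besides plane waves and the chirped solitons of Maruno, Ankiewicz and Akhmediev, there are exactly three kinds: an asymmetric defect of the quintic equation, and a chirped dipole and solitons on a background of the cubic equation. We also construct exact moving holes of the quintic equation and an exact moving front of the cubic equation. Under the same restriction the quintic equation has no front with meromorphic intensity at any velocity. Off finitely many further lines, the known chirped soliton is its only such bright pulse.
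\end{abstract}

\section{Introduction}

The complex Swift-Hohenberg (S-H) equation models wide-aperture lasers \cite{LMN} and mode-locked lasers with higher-order spectral filtering \cite{AMA}. Its pulses, holes, sources and sinks have mostly been studied numerically \cite{SB,GK}. We take it in the generalized form
\begin{equation}\label{SH}
i\psi_t+\beta\psi_{xx}+\gamma\psi_{xxxx}+\mu|\psi|^2\psi+\nu|\psi|^4\psi=i\delta\psi ,
\end{equation}
where $\beta,\gamma,\mu,\nu$ are complex, $\gamma\neq0$, and $\delta$ is real. The equation is quintic if $\nu\ne0$ and cubic if $\nu=0\neq\mu$. The standard equation of \cite{SB} has $\gamma=id$ and $\beta=f+2id$ with $d,f$ real.

The first exact solutions were found by Maruno, Ankiewicz and Akhmediev \cite{MAA,AMA}, by the Hirota method and by direct ansatz. All of them are stationary. Put $\kappa=\nu/\gamma$ in the quintic case and $\kappa=\mu/\gamma$ in the cubic case. The unchirped and the periodic solutions of \cite{MAA} need $\kappa$ to be real. For non-real $\kappa$, that paper gives chirped bright and dark solitons of the quintic equation and a chirped bright soliton of the cubic equation. An ansatz cannot show whether such a list is complete.

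Completeness is known for two simpler models. For the real S-H equation, the meromorphic stationary solutions were classified by Conte, Ng and Wong \cite{CNW} and by Wu \cite{Wu}, and a version with dispersion was treated in \cite{KS}. For the complex Ginzburg-Landau equation (CGLE), Conte, Musette, Ng and Wu \cite{CMNW} found all travelling waves with meromorphic intensity, assuming that the analogue of $\kappa$ is not real. These works start from a scalar equation of order three or four. Travelling waves of eq.~(\ref{SH}) obey a real system of order eight, and we know of no classification for it.

Here we obtain the complete list of stationary solutions with meromorphic intensity, for all but finitely many explicit values of $\arg\kappa$ (Theorems \ref{TQ} and \ref{TC}). We also find exact moving solutions and prove non-existence results valid at every velocity (Theorems \ref{TQm} and \ref{TCm}). The solutions (\ref{Q3}), (\ref{hole}), (\ref{C2}), (\ref{C3}) and (\ref{front}) are absent from \cite{MAA} and, for non-zero chirp, are new to our knowledge.

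Several ideas come from earlier work. Eremenko \cite{Er} deduced periodicity from the finiteness of the set of Laurent series, and Gallagher \cite{Ga} deduced it from their special shape. Hone \cite{Ho} used sums of residues as obstructions for the CGLE. The rescaling argument is of Zalcman's type \cite{Za,St}.

Sec.~2 sets up the method. Sec.~3 determines the poles of the intensity and their positions. Sec.~4 gives the solutions, and Sec.~5 states what remains open.

\section{Methodology}

\subsection{Waves with meromorphic intensity}

Setting $\psi=A(z)e^{i\Omega t}$, $z=x-ct$ and $M=|A|^2$, with $c,\Omega$ real, gives
\begin{equation}\label{ode}
A''''+bA''+vA'+(h+pM+rM^2)A=0,
\end{equation}
where
\[
(b,v,h,p,r)=\gamma^{-1}(\beta,\,-ic,\,-\Omega-i\delta,\,\mu,\,\nu).
\]
Any five complex numbers arise in this way. If $v=0$, the wave is stationary and $\gamma$ is arbitrary. Otherwise $\gamma=-ic/v$ with any real $c\neq0$.

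A \emph{meromorphic wave} is a solution of eq.~(\ref{ode}) on the whole real line for which $M$ is non-constant and extends to a meromorphic function on $\mathbb C$. This covers every regular wave whose intensity is a non-constant rational function of $z$, of exponentials, or of elliptic functions, of any degree.

For real $k\ne0$, real $z_0$ and complex $g\neq0$, the function $gA(k(z-z_0))$ solves eq.~(\ref{ode}) with coefficients
\begin{equation}\label{scale}
(k^2b,\ k^3v,\ k^4h,\ k^4p/|g|^2,\ k^4r/|g|^4).
\end{equation}
We list solutions up to these transformations.

We put $(n,\sigma)=(1,2)$ for the quintic equation and $(n,\sigma)=(2,1)$ for the cubic one, so that the strongest nonlinearity is $\kappa M^\sigma A$. We write $(x)_j=x(x+1)\cdots(x+j-1)$ and define
\begin{align*}
E_1&=\{11,12,17\}\cup\{u>0:\ u^3-22u^2+103u+36=0\},\\
E_2&=\{19\}\cup\{u>0:\ 7u^3-265u^2+2344u+960=0\}.
\end{align*}
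All completeness and non-existence statements are made under the following hypothesis.
\begin{quote}
(H) $\kappa$ is not real, and is not a real multiple of $(n\pm i\sqrt u)_4$ for any $u\in E_n$.
\end{quote}
It removes at most eleven lines through the origin in the quintic case and seven in the cubic case. It places no condition on the other coefficients.

\subsection{Linear equations and rescaling}

Let $A$ be a meromorphic wave and let (H) hold. We regard eq.~(\ref{ode}) as a \emph{linear} equation for $A$ with meromorphic coefficients. The function $B(z)=\overline{A(\bar z)}$ solves the same equation with $b,v,h,p,r$ conjugated. Both continue analytically along all paths avoiding the poles of $M$, and $AB=M$ persists. (If $M$ were a non-zero constant, $A$ would be zero-free and of exponential type, hence a plane wave.) Put
\[
y=A'/A,\qquad \tilde y=B'/B=M'/M-y .
\]

We use a theorem of Harris and Sibuya \cite{HS}: if $f$ and $1/f$ both satisfy homogeneous linear differential equations over a differential field $K$ of characteristic zero, then $f'/f$ is algebraic over $K$. Since $1/A=B/M$, it applies to $A$, with $K$ the field of meromorphic functions on $\mathbb C$. Thus near a pole of $M$ every branch of $y$ is a convergent Puiseux series with finitely many negative powers.

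\begin{lemma}\label{bound}
$M$ is bounded on the set of points at distance at least $1$ from its poles.
\end{lemma}

\begin{proof}
Suppose $|M(w_j)|\to\infty$ at such points $w_j$. Let $z_j$ maximize $(\frac12-|z-w_j|)|M(z)|^{1/(2n)}$ on $|z-w_j|\le\frac12$. Put $d_j=\frac12-|z_j-w_j|$ and $\epsilon_j=|M(z_j)|^{-1/(2n)}$. Then $d_j/\epsilon_j\to\infty$, and $|M|\le4^n|M(z_j)|$ on $|z-z_j|\le d_j/2$. By the theorems of Montel and Liouville, a subsequence of $\epsilon_j^{2n}M(z_j+\epsilon_j\zeta)$ converges locally uniformly to a constant $m$ with $|m|=1$.

Take branches $A(z_j+\epsilon_j\zeta)$ and $B(z_j+\epsilon_j\zeta)$ with $AB=M$, and normalize the initial data of each to a unit vector. A further subsequence converges to non-zero solutions of
\[
A_*''''=-\kappa m^\sigma A_*,\qquad B_*''''=-\bar\kappa m^\sigma B_* .
\]
These are zero-free by Hurwitz's theorem, and their product is constant. So they are multiples of $e^{\lambda\zeta}$ and $e^{-\lambda\zeta}$. This gives $\kappa=\bar\kappa$, contrary to (H).
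\end{proof}

In particular, $M$ has at least one pole.

\section{Painlev\'e analysis of the travelling-wave equation}

Throughout this section $A$ is a meromorphic wave and (H) holds.

\subsection{Leading orders and resonances}

Let $P(s)=s(s-1)(s-2)(s-3)$. The argument of $(n+i\alpha)_4$,
\[
\Theta(\alpha)=\sum_{j=n}^{n+3}\arctan(\alpha/j),
\]
is odd and increases from $-2\pi$ to $2\pi$. Hence $\Theta(\alpha)\equiv\arg\kappa\pmod\pi$ has four real solutions $\alpha_1<\dots<\alpha_4$, none of them zero.

\begin{lemma}\label{lead}
The function $y$ is meromorphic on $\mathbb C$. At a pole $z_0$ of $M$, with $\zeta=z-z_0$,
\begin{equation}\label{series}
M\sim m\zeta^{-2n},\quad A\propto\zeta^{s}\Big(1+\sum_{j\ge1}A_j\zeta^j\Big),\quad
B\propto\zeta^{\bar s}\Big(1+\sum_{j\ge1}B_j\zeta^j\Big),
\end{equation}
where $s=-n-i\alpha$, $\alpha\in\{\alpha_1,\dots,\alpha_4\}$ and $\kappa m^\sigma=-(n+i\alpha)_4$. In particular $m^\sigma$ is real.
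\end{lemma}

\begin{proof}
We have $A''''/A=y^4+6y^2y'+3y'^2+4yy''+y'''$. If a branch of $y$ grew faster than $1/\zeta$, then $\tilde y\sim-y$, $y^4\sim-\kappa M^\sigma$ and $\tilde y^4\sim-\bar\kappa M^\sigma$, so $\kappa$ would be real. Therefore $\zeta y\to s$ and $\zeta\tilde y\to\tilde s$ for some $s,\tilde s$, and $-s-\tilde s$ is the order of the pole. The two equations give
\[
P(s)=-\kappa\lim\zeta^4M^\sigma,\qquad P(\tilde s)=-\bar\kappa\lim\zeta^4M^\sigma .
\]
The limit is not zero, since otherwise $s,\tilde s\in\{0,1,2,3\}$. So the order is $2n$. Writing $s=-n-i\alpha$ and $\tilde s=-n+i\alpha$, we get the quartic $\bar\kappa(n+i\alpha)_4=\kappa(n-i\alpha)_4$, whose roots are $\alpha_1,\dots,\alpha_4$.

For real $j>0$ put $R_j=P(s+j)/P(s)$ and $w=j-n-\frac32$. Then
\[
|P(s+j)|^2=\prod_{e=1/2,\,3/2}\big[(w^2-e^2)^2+2\alpha^2(w^2+e^2)+\alpha^4\big].
\]
Since $(n+\frac32)^2>2e^2$, it follows that
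\begin{equation}\label{R}
|R_j|<1\ \ (j<2n+3),\qquad R_{2n+3}=\bar\kappa/\kappa\ne1,\qquad |R_j|>1\ \ (j>2n+3).
\end{equation}
Now $\zeta^{-s}A$ is a Puiseux series. If $j$ were its first non-integer exponent, the linear equation would give $R_j=1$, which is impossible. So no branch of $y$ is ramified, and $y$ is single-valued by the monodromy theorem.
\end{proof}

We call $(\alpha,m)$ the \emph{type} of the pole. There are $4\sigma$ possible types.

\begin{lemma}\label{res}
The type determines all $A_j$ and $B_j$. Always $A_1=B_1=0$. If $v=0$, then $M$ is even and $y$ is odd about every pole of $M$.
\end{lemma}

\begin{proof}
Substitution of (\ref{series}) gives
\[
(R_j-1)A_j-\sigma(A_j+B_j)=f_j,\qquad(\bar R_j-1)B_j-\sigma(A_j+B_j)=\tilde f_j,
\]
where the right sides depend on the type and on earlier coefficients. They vanish for $j=1$. For $v=0$ they vanish for odd $j$ whenever the earlier odd coefficients do. So it suffices to show that the determinant $|R_j-1-\sigma|^2-\sigma^2$ is never zero. For $j\le2n+3$ this follows from (\ref{R}).

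Let $j=2n+3+l$ with $l\ge1$, and put $u=\alpha^2$. Then
\[
P(s+j)-P(s)=j(l-2i\alpha)(G-2u-2il\alpha),
\]
where $G=l^2+5l+10$ for $n=1$ and $G=l^2+7l+22$ for $n=2$. On expanding, the determinant becomes $j(j+1)\Delta_n/|P(s)|^2$, with
\begin{align*}
\Delta_1={}&40u^3-80(3l+5)u^2+4(l^4+4l^3+71l^2+224l+250)u\\&+l(l-1)G(G+6),\\
\Delta_2={}&28u^3+(2l^2-226l-616)u^2+(4l^4+24l^3+430l^2+2006l+3388)u\\&+l(l-1)G(G+8).
\end{align*}

For $l=1,2,3$, the polynomial $\Delta_1/40$ equals
\[
u(u-5)(u-11),\qquad u^3-22u^2+103u+36,\qquad(u+1)(u-12)(u-17).
\]
The values $u=0,5$ make $\kappa$ real, and the other positive roots form $E_1$. For $l=4$ we have $\Delta_1=40u(u-17)^2-384u+28704$, which is positive both for $u\le21$ and for $u>21$. For $l\ge5$ the first three terms of $\Delta_1$ are $u$ times a quadratic with discriminant $-640\,l(l+4)(l^2-19)<0$, so $\Delta_1>0$.

For $l=1,2$, the polynomial $\Delta_2$ equals
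\[
28u(u-11)(u-19),\qquad4(7u^3-265u^2+2344u+960).
\]
Here $u=0,11$ make $\kappa$ real, and the other positive roots form $E_2$. For $l=3$ we have $\Delta_2=28u(u-23)^2+12u^2-564u+18720>0$. For $l\ge4$ we drop $2l^2u^2$ and the constant term. What remains is $u$ times a quadratic with discriminant $-l(448l^3+2688l^2-2916l-53760)<0$, so $\Delta_2>0$.
\end{proof}

\subsection{Positions of the poles}

Let $\Lambda$ be the discrete group of common periods of $M$ and $y$. It is invariant under conjugation, because $\tilde y(z)=\overline{y(\bar z)}$. By Lemma \ref{res}, two poles of the same type differ by an element of $\Lambda$. Thus $M$ has $N$ poles modulo $\Lambda$, of distinct types, with $1\le N\le4\sigma$. Lemma \ref{bound} leaves three possibilities:
\begin{itemize}
\item $\Lambda=0$, and $M$ is rational and finite at infinity;
\item $\Lambda$ has rank one, and $M$ is rational in an exponential and finite at both ends of the period strip;
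\item $\Lambda$ has rank two, and $M$ and $y$ are elliptic.
\end{itemize}
In the second case $y$ is also rational in the exponential and finite at the ends. Indeed, near an end $M$ has no zeros and tends to a constant. Normalized translates of $A$ then converge, along subsequences, to zero-free functions by Hurwitz's theorem, so $y$ is bounded there.

If $z_0$ has type $(\alpha,m)$, then $\bar z_0$ has type $(\alpha,\bar m)$. We call the pole \emph{self-conjugate} if $m$ is real, or equivalently if $z_0-\bar z_0\in\Lambda$. The other poles form \emph{pairs} of types $(\alpha,\pm m)$ with $m$ imaginary. Pairs occur only in the quintic case.

\begin{lemma}\label{real}
(a) All self-conjugate poles have the same sign of $m$. Modulo $\Lambda$ there are at most two of them, and at most two pairs.

(b) If $\Lambda$ has rank two, the sum of $\alpha$ over the $N$ poles is zero, and both kinds of poles occur.

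(c) If $v=0$, then $\Lambda$ is imaginary of rank one. Either $N=1$, or there is just one pair, whose members differ by half a period.
\end{lemma}

\begin{proof}
(a) No pole is real. So if a self-conjugate pole exists, then $\Lambda\cap i\mathbb R=2i\omega\mathbb Z$ with $\omega>0$, and all such poles lie, modulo $\Lambda$, on the line $\Im z=\omega$. On this line $M$ is real and $\tilde y=\bar y$, so $A$ and $B$ vanish to equal orders. All zeros and poles of $M$ on the line are therefore of even order, and $M$ keeps one sign there. By Lemma \ref{lead}, the values of $\Theta$ at two distinct self-conjugate poles then differ by $2\pi$. The same holds for two distinct pairs, since both have $m^2<0$.

(b) The residues of the elliptic function $y$ sum to zero. They are integers at zeros of $A$ and $-n-i\alpha$ at poles of $M$, so $\sum\alpha=0$. If only one kind of pole occurred, (a) would give $\Theta=0$ or $\Theta=\pm\pi$, and $\kappa$ would be real.

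(c) Composing the reflections about two poles $z_0,z_1$ shows that $2(z_1-z_0)\in\Lambda$. Taking $z_1=\bar z_0$, we get $\Lambda\cap i\mathbb R=2i\omega\mathbb Z$ with $\omega>0$.

Suppose that a self-conjugate pole $z_0$ exists, with $\Im z_0=\omega$. Every $\tau\in\Lambda$ has $\Im\tau\in\omega\mathbb Z$, since $\tau-\bar\tau\in\Lambda$. An odd multiple of $\omega$ would produce a real pole, so $\Im\tau\in2\omega\mathbb Z$. Every pole has the form $z_0+\tau/2$, and is therefore self-conjugate. So the two kinds never coexist, and $\Lambda=2i\omega\mathbb Z$ by (b).

All poles are now congruent modulo $i\omega$. A second self-conjugate pole would be congruent to a real point, and the claim follows.
\end{proof}

\subsection{Reduction to explicit forms}

We write $S=\sech z$, $T=\tanh z$, $a=i\alpha$ and $\xi=n+i\alpha$.

Suppose $N=1$, with any velocity. The pole is self-conjugate, so $\Lambda$ is imaginary of rank one by Lemma \ref{real}(b). We scale so that $\Lambda=i\pi\mathbb Z$ and the pole is $i\pi/2$. Let $Q(T)$ be the monic polynomial, of degree $D$, that has the zeros of $A$; thus $Q(\pm1)\ne0$. The logarithmic derivative of $A/(S^{\xi-D}Q)$ is entire and bounded, hence a constant $\lambda$. Up to a constant factor,
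\begin{equation}\label{one}
A=e^{\lambda z}S^{\xi-D}Q(T),\qquad Q=T^D-\lambda T^{D-1}+\cdots,\qquad|\Re\lambda|\le n-D .
\end{equation}
The second relation expresses $A_1=0$, and means $\lambda=0$ if $D=0$. The third expresses the boundedness of $M$. If $v=0$, then $y$ is odd, and so $\lambda=0$.

Suppose next that $v=0$ and there is one pair. We scale so that $\Lambda=2\pi i\mathbb Z$ and the poles are $\pm i\pi/2$. Comparing principal parts gives $M=C+C'TS$ with $C,C'$ real and $C'\ne0$. Since $M\ge0$ on the real line, we may normalize to
\[
M=1-2\cos\phi\;TS=S^2(\sinh z-e^{i\phi})(\sinh z-e^{-i\phi}),\qquad\cos\phi\neq0 .
\]
The zeros of $A$ are invariant under $z\mapsto i\pi-z$, and those of $B$ are their conjugates. After a choice of the sign of $\phi$, the previous argument gives
\begin{equation}\label{two}
A=S^{\xi}(\sinh z-w),\qquad w=e^{i\phi}.
\end{equation}
There is no factor $e^{\lambda z}$ because $y$ is odd about $i\pi/2$.

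\section{Complete lists of stationary solutions, and moving solutions}

Each profile below solves eq.~(\ref{ode}) under the stated relations, whether or not (H) holds. The chirp $\alpha\ne0$ is real. In each case $h$ is fixed by the limits $y_+$ and $M_+$ of $y$ and $M$ as $z\to+\infty$:
\begin{equation}\label{h}
h=-(y_+^4+by_+^2+vy_++pM_++rM_+^2).
\end{equation}
We put $\chi(x)=x^4+bx^2$.

\subsection{The quintic equation: stationary solutions}

\begin{theorem}\label{TQ}
Under (H), the stationary meromorphic waves of the quintic equation are exactly the following, with $\xi=1+i\alpha$.

Chirped bright soliton, with $b$ arbitrary:
\begin{equation}\label{Q1}
A=S^{\xi},\qquad p=\xi(\xi+1)[b+\xi^2+(\xi+2)^2],\qquad r=-(\xi)_4 .
\end{equation}

Chirped dark soliton, with $b$ arbitrary:
\begin{equation}\label{Q2}
A=TS^{i\alpha},\qquad p=\xi(\xi+1)(10\xi+10-b),\qquad r=-(\xi)_4 .
\end{equation}

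Asymmetric defect:
\begin{equation}\label{Q3}
A=S^{i\alpha}\Big(T-\frac{19+14i\alpha}{\sqrt{585}}\,S\Big),\qquad\alpha^2=\frac87,
\end{equation}
where
\[
b=\frac{1041-161i\alpha}{133},\qquad p=-\frac{585}{722}\,\xi(\xi+1)(\xi^2+7\xi+7),\qquad r=\frac{585}{1444}(\xi)_4 .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{real}(c), the wave has the form (\ref{one}) or (\ref{two}). The first gives $S^\xi$ or $TS^a$, and the relations follow from eqs.~(\ref{A1}) and (\ref{A3}) of the Appendix.

For (\ref{two}) we have $A=TS^a-wS^\xi$. Write $h+pM+rM^2=V_0+V_1TS+V_2T^2S^2$, so that
\[
V_1=-2(p+2r)\cos\phi,\qquad V_2=4r\cos^2\phi .
\]
We separate eq.~(\ref{ode}) into even and odd parts and use (\ref{A1}) and (\ref{A2}). With $Y=b+a^2+a-2$, the equation is equivalent to $V_0=-\chi(a)$, $V_2=(\xi)_4$ and
\begin{align*}
V_1/w&=\xi(\xi+1)Y=(2a+1)(Y+a^2+a+3),\\
V_1w&=\xi(\xi+1)(4a+6-Y).
\end{align*}
Hence
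\[
Y=\frac{(2a+1)(a^2+a+3)}{a^2+a+1},\qquad w^2=\frac{2a^3+7a^2+3a+3}{2a^3+3a^2+7a+3}.
\]
The squared moduli of the last numerator and denominator differ by $8\alpha^2(7\alpha^2-8)$. So $|w|=1$ exactly when $\alpha^2=8/7$. In that case $Y=(89-4a)/19$ and $w^2=(19+14a)^2/585$. The two signs of $w$ are related by $z\mapsto-z$. Finally, $4\cos^2\phi=1444/585$ and $2V_1\cos\phi=\xi(\xi+1)(4a+6)$ give $r$ and $p$.
\end{proof}

Solutions (\ref{Q1}) and (\ref{Q2}) are those of \cite{MAA}. The defect has intensity $M=1-38\,TS/\sqrt{585}$, which is a hump next to a dip on a plane-wave background.

\subsection{The quintic equation: moving solutions}

\begin{theorem}\label{TQm}
Under (H), the following hold for the quintic equation.

(a) The meromorphic waves with $c\ne0$ and $N=1$ are exactly the moving holes
\begin{equation}\label{hole}
A=e^{iqz}S^{i\alpha}(T-iq),\qquad q\in\mathbb R\setminus\{0\},
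\end{equation}
where, with $\xi=1+i\alpha$,
\begin{align*}
b&=4\xi+2q^2(\xi^2+2),& v&=-4iq(1+q^2)(1+\xi^2),\\
p&=2\xi(\xi+1)[3\xi+5+(7\xi+5)q^2],& r&=-(\xi)_4 .
\end{align*}

(b) No meromorphic wave is a front: if $M$ has limits at $\pm\infty$, they are equal.

(c) For all but finitely many values of $\arg\kappa$, the only meromorphic wave of any velocity with $M(\pm\infty)=0$ is the stationary soliton (\ref{Q1}).
\end{theorem}

\begin{proof}
(a) In (\ref{one}), $D=0$ gives the even function $S^\xi$, which forces $v=0$. For $D=1$ we have $\lambda=iq$ and $M=T^2+q^2$. Since $M$ is even in $T$, eq.~(\ref{A3}) gives $v=v_0$ and then $q(b-b_0)=0$. As $v\ne0$, we have $q\ne0$ and $b=b_0$. The coefficients of $T^4$ and $T^2$ give $r$ and $p$.

(b) The limits exclude a real period, so $\Lambda=0$ or, after scaling, $\Lambda=i\pi\mathbb Z$. The poles of $M$ are double and have no residue, because $A_1=B_1=0$. Thus
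\begin{equation}\label{sum}
M=C+\sum_j\frac{m_j}{(z-z_j)^2}\qquad\text{or}\qquad M=C+\sum_j\frac{m_j}{\sinh^2(z-z_j)},
\end{equation}
and both limits equal $C$.

(c) Now $C=0$. The integral of $M$ over the real line is $0$ in the first case of (\ref{sum}) and $-2\sum m_j$ in the second. It must be positive, so the second case holds and there is a self-conjugate pole.

The functions $M^2$ and $A'B'=y\tilde yM$ are periodic and vanish at both ends of the strip. So the residues of each sum to zero. At order $j=3$ the recursion reads
\[
12(1+\xi^2)A_3+2(\xi+1)_3(A_3+B_3)+v=0,\qquad B_3=\bar A_3 .
\]
Put $v=v_1+iv_2$ and $u=\alpha^2$. Solving for $A_3$ gives
\begin{align*}
\Res M^2&=4m^2\Re A_3=m^2\,\frac{(u-2)v_1-2\alpha v_2}{10(u^2+u+6)},\\
\Res A'B'&=2m\Re[(s+3)\bar sA_3]=m\,\frac{(u^2-18u+2)v_1+\alpha(17-7u)v_2}{10(u^2+u+6)}.
\end{align*}

Write $\Theta(\alpha_j)=\theta+(j-3)\pi$ with $0<\theta<\pi$. Conjugating eq.~(\ref{ode}) if necessary, we may assume that $m^2>0$ for $\alpha_1,\alpha_3$ and $m^2<0$ for $\alpha_2,\alpha_4$. Let $I$ be the set of indices that occur; it contains $1$ or $3$. Pairs count twice in the first residue sum and cancel in the second. Self-conjugate poles have the same sign of $m$, and $|m|^2=|(1+i\alpha)_4|/|r|$.

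After common factors are removed, the two sums form a homogeneous linear system for $(v_1,v_2)$ that depends only on $I$ and $\theta$. Its determinant is analytic in $\theta$ and algebraic in $\cot\theta$. It therefore has finitely many zeros unless it vanishes identically. The case $I=\{3\}$ has $N=1$ and is settled by (a). For the other cases we use $\Theta(\sqrt5)=\pi$.
\begin{itemize}
\item If $1\in I$, let $\theta\to0$. Then $\alpha_1\to-\infty$ and the other roots stay bounded. The rows are $(\alpha_1^2,-2\alpha_1)+O(1)$ and $(\alpha_1^2,-7\alpha_1)+O(1)$, with determinant $-5\alpha_1^3+O(\alpha_1^2)$.
\item If $1\notin I$ and $4\in I$, let $\theta\to\pi$. Then $\alpha_4\to\infty$ and $\alpha_3\to\sqrt5$. The first row becomes parallel to $(1,0)$, while the second does not.
\item If $I=\{2,3\}$, let $\theta\to0$. Then $\alpha_2\to-\sqrt5$ and $\alpha_3\to0$. The second row becomes parallel to $(1,0)$, while the first does not.
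\end{itemize}
So $v=0$ except for finitely many $\theta$, and Theorem \ref{TQ} completes the proof.
\end{proof}

The solutions (\ref{hole}) resemble the Bekki-Nozaki holes of the CGLE \cite{BN}. They join plane waves with wavenumbers $q\pm\alpha$, and $q\to0$ gives a dark soliton (\ref{Q2}). Their velocity is $c=4q(1+q^2)(1+\xi^2)\gamma$, so $\gamma$ is a real multiple of $1+\bar\xi^{\,2}$. It follows that
\[
\Im\nu=(4\alpha^4+26)\Im\gamma .
\]
Thus the quintic term is a loss whenever the fourth-order term damps short waves. For $\alpha^2=2$, the scaling (\ref{scale}) with $k^2=1/(2+q^2)$ gives moving holes of the standard equation, with $c=-8\alpha dk^3q(1+q^2)$. Part (b) contrasts with the quintic CGLE, which does have an exact front \cite{CMNW}.

\subsection{The cubic equation: stationary solutions}

\begin{theorem}\label{TC}
Under (H), the stationary meromorphic waves of the cubic equation are exactly the following, with $a=i\alpha$ and $\xi=2+i\alpha$.

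Chirped bright soliton:
\begin{equation}\label{C1}
A=S^{\xi},\qquad b=-\xi^2-(\xi+2)^2,\qquad p=-(\xi)_4 .
\end{equation}

Chirped dipole soliton:
\begin{equation}\label{C2}
A=TS^{1+i\alpha},\qquad b=4+5\xi-\xi^2,\qquad p=(\xi)_4 .
\end{equation}

Solitons on a background:
\begin{equation}\label{C3}
A=S^{i\alpha}(W-S^2),\qquad p=-(\xi)_4,
\end{equation}
where $b$ and the complex number $W\neq0$ satisfy
\begin{gather}
b=(a+4)(a+5)(2W+\bar W)-a(a+1)W-\xi^2-(\xi+2)^2,\label{C3b}\\
(a+1)(4+aW)(b+a^2+\xi^2)=(\xi)_4\,W(W+\bar W).\label{C3W}
\end{gather}
\end{theorem}

\begin{proof}
There are no pairs, so Lemma \ref{real}(c) gives $N=1$. Eq.~(\ref{one}) with $\lambda=0$ and $D=0,1,2$ gives the three profiles. The relations in (\ref{C1}) and (\ref{C2}) follow from (\ref{A1}) and (\ref{A3}).

For the third profile, $MA=S^a(W-S^2)^2(\bar W-S^2)$. By (\ref{A1}), the coefficients of $S^{a+6}$, $S^{a+4}$ and $S^a$ in eq.~(\ref{ode}) give $p$, eq.~(\ref{C3b}) and $h=-\chi(a)-p|W|^2$. Since $\chi(\xi)-\chi(a)=4(a+1)(b+a^2+\xi^2)$, the coefficient of $S^{a+2}$ gives (\ref{C3W}).
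\end{proof}

Only (\ref{C1}) appears in \cite{MAA}. For every $\alpha\ne0$, both sides of (\ref{C3W}) vanish at $W=4i/\alpha$. This gives an antidark soliton with
\[
M=\frac{16}{\alpha^2}+\sech^4z,\qquad b=2\alpha^2-52+i\Big(\frac{80}{\alpha}-12\alpha\Big).
\]
For real $W$, the imaginary and real parts of (\ref{C3W}) become
\[
31W^2-41W+12=0,\qquad\alpha^2=\frac{30W^2-30W+8}{(7W-4)(W-1)}.
\]
The root $W=(41-\sqrt{193})/62$ lies in $(0,4/7)$, so $\alpha$ is real. The field then has two real zeros and is a bound state of two dark solitons.

\subsection{The cubic equation: moving solutions}

\begin{theorem}\label{TCm}
(a) Under (H), the intensity of every meromorphic wave of the cubic equation is a rational function of $e^{kz}$ with $k$ real, and $N\le2$. In particular it is not periodic on the real line, at any velocity.

(b) There are $\alpha\in(0,1)$ and $q\in(\frac14,\frac12)$ for which the front
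\begin{equation}\label{front}
A=e^{iqz}S^{i\alpha}(1-T)(1+T-iq)
\end{equation}
solves a cubic equation (\ref{SH}) with $\Im\gamma>0$ and $c\neq0$. Its intensity goes from $4q^2$ at $-\infty$ to $0$ at $+\infty$.
\end{theorem}

\begin{proof}
(a) All poles are self-conjugate, so there is an imaginary period. Lemma \ref{real}(a) and (b) give the rest.

(b) The profile is that of eq.~(\ref{A3}) with $\xi=2+i\alpha$ and $\lambda=-1+iq$, and
\[
M=T^4+(q^2-2)T^2-2q^2T+1+q^2 .
\]
Matching $T^4$, $T^2$ and $T$ gives $p=-(\xi)_4$ and
\begin{align*}
b&=(\xi+2)(\xi+3)(q^2-2)+10\xi+10-(4\xi+2)\lambda^2,\\
v&=v_0+2q^2(\xi+1)_3 .
\end{align*}
The remaining condition is $q^2(\xi+1)_3-(\xi-1)\lambda(b-b_0)=0$. Its left side is $F_1-2iF_2$, where
\begin{align*}
F_1(\alpha,q)&=\alpha(\alpha^2+23)q^3+(74-4\alpha^2)q^2-4\alpha(\alpha^2+3)q+8\alpha^2-16,\\
F_2(\alpha,q)&=(9-2\alpha^2)q^3-\alpha(2\alpha^2+29)q^2-2(\alpha^2+3)q+12\alpha .
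\end{align*}
On the sides of the rectangle $[0,1]\times[\frac14,\frac12]$ we have
\begin{align*}
F_2(0,q)&=9q^3-6q<0,\\
F_2(1,q)&=7q^3-31q^2-8q+12>0,\\
F_1(\alpha,\tfrac14)&\le\tfrac{31}{4}\alpha^2-\tfrac{91}{8}<0,\\
F_1(\alpha,\tfrac12)&\ge\tfrac{41}{8}\alpha^2-\tfrac{25}{8}\alpha+\tfrac52>0 .
\end{align*}
The Poincar\'e-Miranda theorem gives a common zero in the interior. There
\[
\Re v=36q^2(5-\alpha^2)-16\alpha q(2-q^2)\ge144q^2-32q>0 .
\]
So $\gamma=-ic/v$ has positive imaginary part for every $c<0$.
\end{proof}

\section{Conclusion}

Under hypothesis (H), the stationary solutions of eq.~(\ref{SH}) with non-constant meromorphic intensity are (\ref{Q1})--(\ref{Q3}) in the quintic case and (\ref{C1})--(\ref{C3}) in the cubic case. No ansatz with rational, hyperbolic or elliptic intensity can add to this list, whatever its degree. The equation also has exact moving solutions, namely holes in the quintic case and a front in the cubic case.

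The exclusion of real $\kappa$ is necessary, since the periodic solutions of \cite{MAA} occur there. We do not know whether the other excluded lines carry additional solutions. For moving waves we have bounded the number of poles per period and settled the cases in Theorems \ref{TQm} and \ref{TCm}, but we have not listed all such waves. The stability of the new solutions is also open.

\appendix
\section{Derivatives of chirped hyperbolic functions}

Let $L=\partial_z^4+b\,\partial_z^2$. Applying $(S^x)''=x^2S^x-x(x+1)S^{x+2}$ twice gives
\begin{equation}\label{A1}
\frac{LS^x}{S^x}=\chi(x)-x(x+1)[b+x^2+(x+2)^2]S^2+(x)_4S^4 .
\end{equation}
Since $(S^x)'=-xTS^x$, differentiating $LS^x$ gives
\begin{equation}\label{A2}
\frac{L(TS^x)}{TS^x}=\chi(x)-(x+1)(x+2)[b+x^2+(x+2)^2]S^2+(x+1)_4S^4 .
\end{equation}

For complex $\xi$ and $\lambda$, let $U=e^{\lambda z}S^{\xi-1}$, $A=(T-\lambda)U$ and $\rho=1-\lambda^2$. Then
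\[
A'=-\xi TA+\rho U,\qquad U'=(1-\xi)A+(2-\xi)\lambda U,\qquad TU=A+\lambda U,
\]
and therefore
\[
A''=[\xi(\xi+1)T^2-\xi-(2\xi-1)\rho]A-2(\xi-1)\lambda\rho U .
\]
Differentiating twice more and using the same three rules, we find
\begin{align}
LA+vA'={}&\big\{(\xi)_4T^4+\xi(\xi+1)[b-10\xi-10+(4\xi+2)\lambda^2]T^2\nonumber\\
&\quad-\xi(v-v_0)T+K_0\big\}A\nonumber\\
&+\rho\,\big\{v-v_0-2(\xi-1)\lambda(b-b_0)\big\}U,\label{A3}
\end{align}
where $K_0$ does not depend on $z$, and
\[
v_0=-4\lambda\rho(1+\xi^2),\qquad b_0=4\xi-2\lambda^2(\xi^2+2).
\]
If $M$ is a polynomial in $T$, then eq.~(\ref{ode}) divided by $U$ is a polynomial identity in $T$. Setting $T=\lambda$ shows that the coefficient of $U$ in (\ref{A3}) must vanish separately. The constant $K_0$ only determines $h$, which is given by eq.~(\ref{h}).

\begin{thebibliography}{99}
\bibitem{LMN} J. Lega, J. V. Moloney and A. C. Newell, Phys. Rev. Lett. 73 (1994) 2978.
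\bibitem{AMA} A. Ankiewicz, K. Maruno and N. Akhmediev, Periodic and optical soliton solutions of the quintic complex Swift-Hohenberg equation, Phys. Lett. A 308 (2003) 397; see also arXiv:nlin/0209052.
\bibitem{SB} H. Sakaguchi and H. R. Brand, Physica D 117 (1998) 95.
\bibitem{GK} L. Gelens and E. Knobloch, Phys. Rev. E 84 (2011) 056203.
\bibitem{MAA} K. Maruno, A. Ankiewicz and N. Akhmediev, Exact soliton solutions of the one-dimensional complex Swift-Hohenberg equation, Physica D 176 (2003) 44; arXiv:nlin/0209045.
\bibitem{CNW} R. Conte, T. W. Ng and K. K. Wong, Exact meromorphic stationary solutions of the real cubic Swift-Hohenberg equation, arXiv:1202.3579.
\bibitem{Wu} C. F. Wu, Exact meromorphic stationary solutions of the cubic-quintic Swift-Hohenberg equation, Anal. Theory Appl. 30 (2014) 108.
\bibitem{KS} N. A. Kudryashov and D. I. Sinelshchikov, Exact solutions of the Swift-Hohenberg equation with dispersion, arXiv:1112.5444.
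\bibitem{CMNW} R. Conte, M. Musette, T. W. Ng and C. F. Wu, All meromorphic traveling waves of cubic and quintic complex Ginzburg-Landau equations, Phys. Lett. A 481 (2023) 129024.
\bibitem{Er} A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto-Sivashinsky equation, arXiv:nlin/0504053.
\bibitem{Ga} P. X. Gallagher, Some algebraic differential equations with few meromorphic solutions, arXiv:1401.2789.
\bibitem{Ho} A. N. W. Hone, Physica D 205 (2005) 292.
\bibitem{Za} L. Zalcman, Amer. Math. Monthly 82 (1975) 813.
\bibitem{St} N. Steinmetz, First order algebraic differential equations of genus zero, arXiv:1602.02512.
\bibitem{HS} W. A. Harris and Y. Sibuya, The reciprocals of solutions of linear ordinary differential equations, Adv. Math. 58 (1985) 119; another proof is in S. Sperber, Pacific J. Math. 124 (1986) 249.
\bibitem{BN} N. Bekki and K. Nozaki, Phys. Lett. A 110 (1985) 133.
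\end{thebibliography}

\end{document}
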